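\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\from}{\colon}
\newcommand{\of}{\mathbin{\circ}}
\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\scat}[1]{\mathbb{#1}}
\newcommand{\mnd}[1]{\mathbb{#1}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\id}{\mathrm{id}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\bary}{bar}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\title{Binary digits and the Giry monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Avery showed that the Giry monad and its finitely additive version are the
codensity monads of two forgetful functors from convex sets to measurable
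spaces. We give a short proof of both statements from the definitions. Binary
expansion writes each point of the convex sets involved as a countable convex
combination of vertices, and this yields a formula for barycentres from which
the theorem follows. No functional analysis or convergence theorem is used,
and the integral is not even assumed to be linear.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A probability measure on a space lets us average functions from that space into
a suitable convex set, and taking averages commutes with affine maps. One may ask
whether every averaging rule that commutes with affine maps comes from a
measure. For a fixed category of convex sets, such rules are the points of a
codensity monad, a construction due to Kock \cite{kock66} and surveyed by
Leinster \cite{leinster13}. Probability measures are the points of the monad
introduced by Giry \cite{giry82}. So the question is whether two monads agree.

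Avery \cite[Theorem~5.8]{avery16} gave the answer. If the convex sets are the
cubes $[0,1]^n$, the codensity monad is that of finitely additive probability
measures. If one adds the set $d_0$ of null sequences in $[0,1]$, it is the Giry
monad. We reprove this result as Theorem~\ref{thm:main}.

The original proof has two substantial parts. The first, which builds on work of
Sturtz \cite{sturtz14}, identifies measures with integration operators and
transfers the monad structure to them. The second shows that affine maps are
measurable and commute with these operators. For this the maps are extended to
vector spaces and classified, using the duality $c_0^* \cong \ell^1$; the
separability of $c_0$ and the dominated convergence theorem are also needed.

Later work has streamlined the subject while keeping a representation theorem at
its centre. Van Belle \cite{vanbelle22} obtains the same monads from different
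functors, involving only simplices and the maps induced by functions between
their vertex sets, by way of an integral representation theorem and monotone
convergence; see also Shirazi \cite{shirazi24}. Lenke, Urbat, Milius and Wittrock
\cite{lenke25} derive many codensity presentations, including for the Giry monad,
from a general theorem on density and duality. For probability monads, the dual
adjunction that their theorem takes as input is supplied by a representation
theorem.

Here one device replaces both parts of the original proof. Taking the $k$th binary
digit of every coordinate of a point $x$ of $[0,1]^n$ or $d_0$ gives a vertex
$b_k(x)$ of the same set, and every bounded affine function $h$ satisfies
\[
h(x) = \sum_{k \geq 1} 2^{-k} h(b_k(x)).
\]
This shows that $h$ is measurable, and tells us how to average: replace a function
by its digits, and weight each vertex by the measure of the set on which it
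occurs. Affine maps never have to be extended or classified, there is no
intermediate monad, and recognising an averaging rule as an integral takes one
line. The argument also accounts for the two cases of the theorem. A cube has
finitely many vertices, so finite additivity makes the weights sum to $1$,
whereas $d_0$ has countably many.

Several ingredients are borrowed. Lemma~\ref{lem:countable} is folklore about
superconvex sets, for which see \cite{konig86}. Expanding a real measurable function
in binary is a textbook device, and testing barycentres against affine functions
is standard in Choquet theory. Sturtz \cite{sturtz14} already writes simple
functions as convex combinations of characteristic functions. Step~1 of the proof of
Theorem~\ref{thm:main} follows \cite{avery16}, with the midpoint identity for
finite additivity taken from \cite{sturtz14}. Our contribution is to apply the
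expansion to the convex sets themselves, in Proposition~\ref{prop:bary}, and to
deduce the theorem from that. The only results quoted are the generalities on Kan
extensions stated in Section~\ref{sec:cod}.

\paragraph*{Conventions:}
$\Meas$ is the category of measurable spaces, and $I = [0,1]$ carries its Borel
$\sigma$-algebra. The characteristic function of $A$ is $\chi_A$. Countable sets
may be finite. Sums of functions or sequences are taken pointwise. Every infinite
series below has non-negative terms, so the order of summation is immaterial.

\section{The two monads}
\label{sec:giry}

This section fixes the definitions, which agree with those of \cite{avery16}, and
records the one property of the integral that we need.

\begin{defn}
A \demph{finitely additive probability measure} on a measurable space $\Omega$
assigns a number $\pi(A) \in I$ to each measurable $A \subseteq \Omega$, in such a
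way that $\pi(\Omega) = 1$ and $\pi(A \cup B) = \pi(A) + \pi(B)$ for disjoint $A$
and $B$. It is a \demph{probability measure} if it is additive on countable
disjoint families. The \demph{integral} of a measurable $f \from \Omega \to I$ is
\[
\int f \diff\pi = \sup \Bigl\{ \sum_{j=1}^n a_j \pi(A_j) \Bigm|
a_j \in \mathbb{R},\ A_j \text{ measurable},\ \sum_{j=1}^n a_j \chi_{A_j} \leq f \Bigr\}.
\]
\end{defn}

The property we need is
\begin{equation}
\label{eqn:complement}
\int f \diff\pi + \int (1-f) \diff\pi \leq 1.
\end{equation}
To see this, add a finite sum lying below $f$ to one lying below $1-f$, obtaining
$s = \sum_j a_j \chi_{A_j} \leq 1$. The sets $A_j$ cut $\Omega$ into finitely many
non-empty cells $B$, on each of which $s$ has a constant value $s_B \leq 1$.
Finite additivity gives $\sum_j a_j \pi(A_j) = \sum_B s_B \pi(B) \leq 1$.

\begin{defn}
\label{defn:giry}
Let $F\Omega$ and $G\Omega$ be the sets of finitely additive probability measures
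and of probability measures on $\Omega$, and let $P$ stand for either $F$ or $G$.
Give $P\Omega$ the $\sigma$-algebra generated by the maps
$\ev_A \from \pi \mapsto \pi(A)$. For $g \from \Omega \to \Omega'$ measurable,
$\pi \in P\Omega$, $\omega \in \Omega$ and $\rho \in PP\Omega$, put
\[
Pg(\pi)(A') = \pi(g^{-1}A'), \qquad
\eta^P(\omega)(A) = \chi_A(\omega), \qquad
\mu^P(\rho)(A) = \int \ev_A \diff\rho.
\]
These data form the \demph{finitely additive Giry monad} $\mnd{F}$ when $P = F$,
and the \demph{Giry monad} $\mnd{G}$ when $P = G$.
\end{defn}

We need not assume that these formulae define monads, since the proof of
Theorem~\ref{thm:main} will show it.

\section{Digits and barycentres}
\label{sec:digits}

Next we introduce the convex sets, and construct the average of a measurable
function with values in one of them.

\begin{defn}
A map $h$ between convex subsets of real vector spaces is \demph{affine} if
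$h(rx + (1-r)y) = rh(x) + (1-r)h(y)$ for all points $x,y$ and all $r \in I$. Let
$d_0$ be the set of sequences in $I$ that tend to $0$. The category $\scat{C}$ has
the cubes $I^n$ ($n \geq 0$) as objects, and $\scat{D}$ has the cubes and $d_0$.
In both, the morphisms are all the affine maps.

Each object $c$ of $\scat{D}$ is given the $\sigma$-algebra generated by its
coordinate projections $p_i \from c \to I$. A \demph{vertex} of $c$ is a point of
$c$ whose coordinates all lie in $\{0,1\}$.
\end{defn}

A vertex of $d_0$ has only finitely many non-zero coordinates, so $d_0$ has
countably many vertices.

\begin{lem}
\label{lem:countable}
Let $K$ be an object of $\scat{D}$ or a set of the form $\Meas(\Omega,I)$. Take
countably many points $x_j \in K$ and weights $w_j \geq 0$ with sum $1$. Then
$x = \sum_j w_j x_j$ lies in $K$, and $h(x) = \sum_j w_j h(x_j)$ for every affine
$h \from K \to I$.
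\end{lem}

\begin{proof}
The finite case follows by induction, so we may assume that $j$ runs over
$1,2,\ldots$ and that every $w_j$ is positive. Put
$\varepsilon_n = \sum_{j>n} w_j$. The function or sequence $x$ takes values in
$I$, and is measurable if the $x_j$ are. If the $x_j$ lie in $d_0$, then
$\limsup_i x(i) \leq \varepsilon_n$ for all $n$. So $x \in K$ in every case.
For the same reason $y_n = \sum_{j>n} (w_j/\varepsilon_n) x_j$ lies in $K$, and
the finite case gives
\[
h(x) = \sum_{j \leq n} w_j h(x_j) + \varepsilon_n h(y_n).
\]
Since $h(y_n) \in I$, the last term tends to $0$.
\end{proof}

For $k \geq 1$, let $b_k \from I \to \{0,1\}$ be the $k$th \demph{binary digit}:
$b_k(t) = \lfloor 2^k t \rfloor \bmod 2$ for $t<1$, and $b_k(1) = 1$. It is a step
function vanishing on $[0,2^{-k})$, and $t = \sum_k 2^{-k} b_k(t)$.

Given a point $x$ of an object $c$ of $\scat{D}$, define $b_k(x)$ coordinatewise.
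This is a vertex of $c$, because a null sequence has only finitely many terms that
are at least $2^{-k}$. For each $k$, the sets
\[
B_{k,v} = \{ x \in c \mid b_k(x) = v \} = \bigcap_i \{ x \in c \mid b_k(x_i) = v_i \},
\]
indexed by the vertices $v$ of $c$, therefore form a countable measurable partition
of $c$. Applying Lemma~\ref{lem:countable} to $x = \sum_k 2^{-k} b_k(x)$, we find
that every affine $h \from c \to I$ satisfies $h(x) = \sum_k 2^{-k} h(b_k(x))$,
that is,
\begin{equation}
\label{eqn:expansion}
h = \sum_{k,v} 2^{-k} h(v) \, \chi_{B_{k,v}}.
\end{equation}

\begin{cor}
\label{cor:functors}
Morphisms of $\scat{D}$ are measurable, so forgetting the convex structure gives
functors $U \from \scat{C} \to \Meas$ and $V \from \scat{D} \to \Meas$.
\end{cor}

\begin{proof}
By \eqref{eqn:expansion}, each coordinate of a morphism is a countable sum of
measurable functions.
\end{proof}

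\begin{prop}
\label{prop:bary}
Let $\pi \in F\Omega$, let $c$ be an object of $\scat{D}$, and let
$f \from \Omega \to c$ be measurable. If $c = d_0$, suppose that $\pi \in G\Omega$.
Then the \demph{barycentre}
\[
\bary_\pi(f) = \sum_{k,v} 2^{-k} \pi(f^{-1}B_{k,v}) \, v
\]
lies in $c$, and $h(\bary_\pi(f)) = \int h \of f \diff\pi$ for every affine
$h \from c \to I$.
\end{prop}

\begin{proof}
For fixed $k$ the sets $f^{-1}B_{k,v}$ form a partition of $\Omega$, which is finite
if $c$ is a cube and countable if $c = d_0$. In either case their measures sum to
$1$. Hence the weights $2^{-k}\pi(f^{-1}B_{k,v})$ sum to $1$, and
$x = \bary_\pi(f)$ lies in $c$ by Lemma~\ref{lem:countable}.

By \eqref{eqn:expansion}, every finite subsum of
$\sum_{k,v} 2^{-k} h(v) \chi_{f^{-1}B_{k,v}}$ lies below $h \of f$. The definition
of the integral and Lemma~\ref{lem:countable} now give
\[
\int h \of f \diff\pi \;\geq\; \sum_{k,v} 2^{-k} \pi(f^{-1}B_{k,v}) \, h(v) \;=\; h(x).
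\]
But $1-h$ is also an affine map $c \to I$, so
$\int (1 - h \of f) \diff\pi \geq 1 - h(x)$. By \eqref{eqn:complement}, neither
inequality can be strict.
\end{proof}

For $f \from \Omega \to I$ measurable, write
$D_k(f) = \{\omega \mid b_k(f(\omega)) = 1\}$. The case $c = I$, $h = \id$ of the
proposition reads
\begin{equation}
\label{eqn:integral}
\int f \diff\pi = \bary_\pi(f) = \sum_k 2^{-k} \pi(D_k(f)).
\end{equation}

\section{Background on codensity monads}
\label{sec:cod}

Let $\scat{B}$ be a small category and $W \from \scat{B} \to \Meas$ a functor. The
\demph{codensity monad} of $W$ is the right Kan extension $T$ of $W$ along itself.
If $\kappa \from TW \to W$ is the universal transformation, then the unit $\eta$ and
multiplication $\mu$ are the unique natural transformations with
$\kappa \of \eta W = \id$ and $\kappa \of \mu W = \kappa \of T\kappa$, and they
satisfy the monad laws \cite{kock66,leinster13}.

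The limit formula \cite[X.3]{maclane71} presents $T\Omega$ as the limit of the
spaces $Wc$ over all maps $f \from \Omega \to Wc$. Its projections $\ev_f$ satisfy
$\ev_f \of Tg = \ev_{f \of g}$ and $\kappa_c = \ev_{\id}$. A limit in $\Meas$ is
the limit of the underlying sets, with the $\sigma$-algebra generated by the
projections. Thus a point of $T\Omega$ is a family of functions
\[
\alpha_c \from \Meas(\Omega, Wc) \to Wc \qquad (c \in \scat{B})
\]
that is \demph{natural}, meaning that $Wh(\alpha_c(f)) = \alpha_{c'}(Wh \of f)$ for
all $h \from c \to c'$. The $\sigma$-algebra on $T\Omega$ is generated by the maps
$\ev_f \from \alpha \mapsto \alpha_c(f)$.

Since $\ev_f = \kappa_c \of Tf$, naturality of $\eta$ and $\mu$ gives
$\ev_f \of \eta = f$ and $\ev_f \of \mu = \kappa_c \of T(\ev_f) = \ev_{\ev_f}$.
In terms of points, the structure of $T$ is therefore
\begin{equation}
\label{eqn:structure}
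(Tg(\alpha))_c(f) = \alpha_c(f \of g), \quad
(\eta(\omega))_c(f) = f(\omega), \quad
(\mu(\beta))_c(f) = \beta_c(\ev_f).
\end{equation}

\section{Measures as natural families}
\label{sec:main}

We are ready to prove Avery's theorem.

\begin{thm}
\label{thm:main}
\begin{enumerate}[(i)]
\item The finitely additive Giry monad $\mnd{F}$ is isomorphic to the codensity
monad of $U \from \scat{C} \to \Meas$.
\item The Giry monad $\mnd{G}$ is isomorphic to the codensity monad of
$V \from \scat{D} \to \Meas$.
\end{enumerate}
\end{thm}

\begin{proof}
We treat both parts together. Let $T$ be the codensity monad in question, and let
$P$ be $F$ in case (i) and $G$ in case (ii). The isomorphism will be
\[
\Theta_\Omega \from T\Omega \to P\Omega, \qquad
\Theta_\Omega(\alpha)(A) = \alpha_I(\chi_A).
\]

\emph{Step 1: $\pi = \Theta(\alpha)$ lies in $P\Omega$.}
Naturality with respect to the projections says that $\alpha$ acts coordinatewise:
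\begin{equation}
\label{eqn:coord}
p_i(\alpha_c(f)) = \alpha_I(p_i \of f).
\end{equation}
Naturality with respect to the maps $(s,t) \mapsto rs + (1-r)t$ from $I^2$ to $I$
then says that $\alpha_I$ is affine. Naturality with respect to the endpoints
$0,1 \from I^0 \to I$ gives $\pi(\emptyset) = 0$ and $\pi(\Omega) = 1$. For disjoint
$A$ and $B$, applying $\alpha_I$ to
\[
\tfrac12 \chi_{A \cup B} + \tfrac12 \chi_\emptyset = \tfrac12 \chi_A + \tfrac12 \chi_B
\]
gives $\pi(A \cup B) = \pi(A) + \pi(B)$.

In case (ii), let $A_1, A_2, \ldots$ be disjoint measurable sets, and put
$R_n = \bigcup_{j \geq n} A_j$. Each point lies in only finitely many $R_n$, so
$f = (\chi_{R_n})_n$ is a measurable map $\Omega \to d_0$. By \eqref{eqn:coord},
the sequence $(\pi(R_n))_n$ equals $\alpha_{d_0}(f)$, and so tends to $0$. Letting
$n \to \infty$ in $\pi(R_1) = \sum_{j<n} \pi(A_j) + \pi(R_n)$ proves countable
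additivity.

\medskip
\emph{Step 2: $\Theta$ is injective.}
A measurable $f \from \Omega \to I$ equals $\sum_k 2^{-k} \chi_{D_k(f)}$, so
Lemma~\ref{lem:countable} and \eqref{eqn:integral} give
\begin{equation}
\label{eqn:recover}
\alpha_I(f) = \sum_k 2^{-k} \, \Theta(\alpha)(D_k(f)) = \int f \diff\Theta(\alpha).
\end{equation}
Thus $\Theta(\alpha)$ determines $\alpha_I$, which determines $\alpha$ by
\eqref{eqn:coord}.

\medskip
\emph{Step 3: $\Theta$ is surjective.}
Given $\pi \in P\Omega$, put $\alpha_c(f) = \bary_\pi(f)$. For any morphism
$h \from c \to c'$ and any projection $p_i$ of $c'$, two applications of
Proposition~\ref{prop:bary} give
\[
p_i(h(\alpha_c(f))) = \int p_i \of h \of f \diff\pi = p_i(\alpha_{c'}(h \of f)),
\]
so $\alpha$ is natural. Since $D_k(\chi_A) = A$ for every $k$, equation
\eqref{eqn:integral} shows that $\Theta(\alpha) = \pi$.

\medskip
\emph{Step 4: $\Theta$ is an isomorphism of monads.}
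The map $\Theta$ is measurable because $\ev_A \of \Theta = \ev_{\chi_A}$. Its
inverse is measurable because, by \eqref{eqn:coord} and \eqref{eqn:recover},
\[
p_i \of \ev_f \of \Theta^{-1} = \sum_k 2^{-k} \ev_{D_k(p_i \of f)}
\]
for every measurable $f \from \Omega \to c$ and every $i$. So each $\Theta_\Omega$ is
an isomorphism in $\Meas$. Now take $g \from \Omega \to \Omega'$,
$\alpha \in T\Omega$, $\omega \in \Omega$ and $\beta \in TT\Omega$, and let
$\rho = \Theta_{P\Omega}(T\Theta_\Omega(\beta))$ be the point of $PP\Omega$
corresponding to $\beta$. By \eqref{eqn:structure},
\begin{align*}
\Theta(Tg(\alpha))(A') &= \alpha_I(\chi_{A'} \of g) = \Theta(\alpha)(g^{-1}A'), \\
\Theta(\eta(\omega))(A) &= \chi_A(\omega), \\
\Theta(\mu(\beta))(A) &= \beta_I(\ev_A \of \Theta_\Omega)
  = (T\Theta_\Omega(\beta))_I(\ev_A) = \int \ev_A \diff\rho,
\end{align*}
where the last equality is \eqref{eqn:recover} for the space $P\Omega$. Hence
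transporting the monad $T$ along the isomorphisms $\Theta_\Omega$ produces exactly
the data of Definition~\ref{defn:giry}. Those data therefore form a monad, and
$\Theta$ is an isomorphism of monads.
\end{proof}

Avery notes that the objects $I^0$, $I$, $I^2$ and $d_0$ are enough for the
theorem. The proof above needs very few morphisms as well: the two endpoints
$I^0 \to I$, the two projections and the midpoint map $I^2 \to I$, and in case (ii)
the projections $d_0 \to I$. With only these, Step~1 shows that $\alpha_I$ preserves
midpoints, which is enough to make $\pi$ a point of $P\Omega$. For Step~2, regard the
dyadic sum as an iterated midpoint, as Escard\'o and Simpson do in
\cite{escardo01}. The functions $f_n = \sum_{k \geq 1} 2^{-k} \chi_{D_{n+k}(f)}$
satisfy $f_0 = f$ and $f_{n-1} = \frac12 \chi_{D_n(f)} + \frac12 f_n$, so
\[
\alpha_I(f) = \sum_{k \leq n} 2^{-k} \pi(D_k(f)) + 2^{-n} \alpha_I(f_n),
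\]
and \eqref{eqn:recover} follows in the limit. Steps~3 and~4 are unchanged. In
particular, $\mnd{F}$ is the codensity monad of a functor whose domain has three
objects and five non-identity morphisms.

\end{document}
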